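# The Elastic Distance between Surfaces is Degenerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elastic metrics on surfaces are the two-dimensional counterpart of the square root velocity framework for curves. The square root normal field, which ignores shear, does not separate shapes, and the full elastic metric has been used in its place. We show that the full metric does not separate shapes either, and we describe what it measures. For surfaces with boundary, the geodesic distance on shape space equals the Wasserstein–Fisher–Rao distance between the area measures, whatever the weight given to shear. Two closed surfaces have distance zero if and only if one can be deformed into the other with arbitrarily small variation of the area measure and the enclosed volume. In particular, every genus contains non-congruent embedded surfaces at distance zero, and these admit no optimal reparametrisation.

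## 1. Introduction

The subject of this paper is the distance that elastic shape analysis assigns to two surfaces in $\mathbb R^3$. A *shape* is an immersion $f$ of a compact, connected, oriented surface $M$, taken up to translations and orientation preserving reparametrisations. Shapes are compared by choosing an invariant Riemannian metric on immersions and minimising its geodesic distance over reparametrisations.

For curves this works well. In the square root velocity framework [20], Bruveris [6] proved that the quotient distance separates shapes, that absolutely continuous shapes form a complete metric space, and that optimal reparametrisations exist between $C^1$-curves. The existence result was extended to all elastic metrics on curves in [2]. We take up the same questions for surfaces.

Let $n$ be the unit normal of $f$. For a deformation $h:M\to\mathbb R^3$, let $\nabla h=dh\circ df^{-1}$, a linear map from the tangent plane to $\mathbb R^3$. Its tangential part splits into a symmetric trace-free part $h_{\rm sh}$, the trace $\operatorname{div}h$, and a skew part $h_{\rm rot}$. The *elastic metrics* are

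$$G_f(h,h)=\int_M a\,|h_{\rm sh}|^2+b\,(\operatorname{div}h)^2+c\,|\langle\nabla h,n\rangle|^2+d\,|h_{\rm rot}|^2\;\mathrm dA,\tag{1.1}$$

with $b,c>0$ and $a,d\ge0$. The terms measure shearing, stretching, bending and tangential rotation. The distance on shape space is

$$\operatorname{dist}(f_0,f_1)=\inf_{\varphi\in\operatorname{Diff}_+(M)}\ \inf\int_0^1\sqrt{G_{f_t}(\partial_tf_t,\partial_tf_t)}\,\mathrm dt,\tag{1.2}$$

where the inner infimum runs over smooth paths of immersions from $f_0$ to $f_1\circ\varphi$.

The family with $d=0$ was introduced by Jermyn, Kurtek, Klassen and Srivastava [14], and the four-parameter family by Su, Bauer, Preston, Laga and Klassen [21]. It contains the metric $\int|\nabla h|^2\,\mathrm dA$ of [5]. The choice $a=d=0$, $b=\frac14$, $c=1$ gives the square root normal field (SRNF).

Klassen and Michor [16] found different shapes with the same SRNF, for example all arrangements of the pieces on a chessboard. Bauer, Hartman and Klassen [4, 11] then identified the $L^2$-distance between SRNFs, minimised over reparametrisations, with the Wasserstein–Fisher–Rao distance $W$ between *area measures*. The area measure $\mu_f=n_*\mathrm dA$ is the distribution of the normal on $S^2$.

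This degeneracy is one of the reasons for using the full metric [21], and the known results point in its favour. For $a,d>0$ the geodesic distance separates parametrised surfaces up to translation [5, 12]. After adding the term $\int|h|^2\,\mathrm dA$ it also separates shapes [3]. To our knowledge it has not been decided whether (1.1) itself separates shapes.

For a closed surface let $V(f)=\frac13\int\langle f,n\rangle\,\mathrm dA$ be the enclosed volume, and define the *oscillation*

$$\operatorname{osc}(f_0,f_1)=\inf\ \max_t\big(\|\mu_{f_t}-\mu_{f_0}\|_*+|V(f_t)-V(f_0)|\big).$$

The infimum is over the same paths as in (1.2), and $\|\cdot\|_*$ is the bounded Lipschitz norm. The length of the path plays no role here.

**Theorem.** *Let $f_0,f_1:M\to\mathbb R^3$ be regularly homotopic up to reparametrisation.*

1. *If $\partial M\ne\emptyset$, then $\operatorname{dist}(f_0,f_1)=W(\mu_{f_0},\mu_{f_1})$, with $W$ as in (2.1). In particular the distance does not depend on $a$ and $d$.*
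2. *If $\partial M=\emptyset$ and $a,d>0$, then $\operatorname{dist}(f_0,f_1)=0$ if and only if $\operatorname{osc}(f_0,f_1)=0$. More precisely, on surfaces of bounded area each of the two quantities tends to zero uniformly with the other.*
3. *For every elastic metric and every genus there are non-congruent embedded closed surfaces at distance zero.*

Part 1 is Prop. 4.2, part 2 combines Lem. 2.2 with Prop. 6.1, and part 3 is Cor. 7.1. The oscillation cannot vanish unless area measure and volume agree. We do not know whether their equality is sufficient in general; see Sect. 7.

Sliding a chess piece shears the board, so the obvious path has positive length when $a>0$. The short paths look quite different. Points have zero $H^1$-capacity, so the tip of a slit can be moved at almost no cost. A surface with boundary can therefore be cut into small pieces that move independently (Sect. 4). A closed surface cannot be slit, but a thin double layer can. This allows us to cut a small polytope out of the enclosed solid. The cut consumes a double layer, and gluing the polytope back elsewhere produces one (Sect. 5). We rebuild the solid cell by cell and show that a stock of cells and double layers of small total area is enough (Sect. 6).

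Vanishing geodesic distance was discovered for the $L^2$-metric by Michor and Mumford [18]. Its connection with the failure of critical Sobolev embeddings is known for diffeomorphism groups [1, 15]. Mio [19] has recently shown a collapse for the Ebin metric modulo diffeomorphisms, where paths need not consist of immersed surfaces. The counting in Sect. 6 is in the spirit of translational scissors congruence [10].

### Notation

A *surface* is a shape of any topological type. We set $\|\mu\|_*=\sup\{\int\phi\,\mathrm d\mu:|\phi|\le1,\ \operatorname{Lip}\phi\le1\}$ and

$$\|h\|^2=\int_M|\nabla h|^2\,\mathrm dA,$$

which is (1.1) with $(a,b,c,d)=(1,\frac12,1,1)$. Every elastic metric is bounded by a multiple of this one, and is equivalent to it when $a,d>0$. In Sects. 3, 5, 6 and in Lem. 4.1, lengths and distances refer to $\|\cdot\|$. We denote by $X$ the metric completion of the set of surfaces. Points at distance zero are identified, and infinite distances are allowed.

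We use the Smale–Hirsch theorem [13, 8]. It says that $f\mapsto df$ is a weak homotopy equivalence from immersions $M\to\mathbb R^3$ to fibrewise injective bundle maps $TM\to\mathbb R^3$, also in the relative and parametric sense. Since $\pi_2(SO(3))=0$, two immersions of a disc that agree near its boundary are regularly homotopic relative to the boundary.

## 2. Lower bounds

### 2.1. The area measure

Let $\kappa=\sqrt{c/4b}$, and let $\theta$ be the angle between $n_0,n_1\in S^2$. On the cone over $S^2$, the metric $4b\,\mathrm dr^2+c\,r^2|\mathrm dn|^2$ has the distance $D$ given by

$$D^2=4b\big(r_0^2+r_1^2-2r_0r_1\cos\min(\kappa\theta,\pi)\big).$$

For finite measures $\mu_0,\mu_1$ on $S^2$, set

$$W(\mu_0,\mu_1)^2=4b\Big(\mu_0(S^2)+\mu_1(S^2)-2\sup\int\cos\min\big(\kappa\theta,\tfrac\pi2\big)\,\sqrt{\gamma_0\gamma_1}\Big).\tag{2.1}$$

The supremum is over measures $\gamma_0,\gamma_1$ on $S^2\times S^2$ such that $\gamma_0$ has first marginal $\mu_0$ and $\gamma_1$ has second marginal $\mu_1$. This is the Wasserstein–Fisher–Rao distance. It is complete and geodesic, and it metrises weak convergence [7, 17].

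**Lemma 2.1.** *For all surfaces, $\operatorname{dist}(f_0,f_1)\ge W(\mu_{f_0},\mu_{f_1})$.*

*Proof.* Along a path write $\mathrm dA_t=r_t^2\,\mathrm dx$. For $h=\partial_tf_t$ we have $\operatorname{div}h=2\dot r/r$ and $|\langle\nabla h,n\rangle|=|\dot n|$. Hence

$$G(h,h)\ge\int_M4b\,\dot r^2+c\,r^2|\dot n|^2\,\mathrm dx.$$

By Minkowski's integral inequality the length is at least $(\int D^2\,\mathrm dx)^{1/2}$, where $D$ is evaluated at the end points of $t\mapsto(r_t(x),n_t(x))$. Let $\gamma_i$ be the image of $\mathrm dA_i$ under $(n_0,n_1)$. By Cauchy–Schwarz, $\sqrt{\gamma_0\gamma_1}$ dominates the image of $r_0r_1\,\mathrm dx$. Thus $\int D^2\,\mathrm dx\ge W^2$. ∎

### 2.2. The volume

The last estimate in the next lemma is a version of Wente's inequality [22].

**Lemma 2.2.** *Along a path of closed surfaces with velocity $h$ and area $A$,*

$$|\partial_t\sqrt A|\le\|h\|,\qquad\|\partial_t\mu\|_*\le2\sqrt A\,\|h\|,\qquad|\partial_tV|\le A\,\|h\|.$$

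*Hence, if $a,d>0$ and $\operatorname{dist}(f_0,f_1)\le1$, then $\operatorname{osc}(f_0,f_1)\le C\operatorname{dist}(f_0,f_1)$. The constant depends only on the metric and on a bound for the area of $f_0$.*

*Proof.* The first two estimates follow from

$$\partial_t\int\phi(n)\,\mathrm dA=\int\phi\operatorname{div}h+d\phi(\dot n)\,\mathrm dA.$$

For the third, let $s$ be a regular value of the component $h^i$, and let $L(s)$ be the length of $\{h^i=s\}$. By Stokes' theorem,

$$N(s):=\int_{\{h^i>s\}}n\,\mathrm dA=\frac12\oint_{\{h^i=s\}}f\times df.$$

A closed curve of length $l$ contributes at most $l^2/4$. Therefore $|N|\le\min(A,L^2/4)\le\frac12\sqrt A\,L$. Since $\int n\,\mathrm dA=0$, the coarea formula gives

$$\Big|\int h^in^i\,\mathrm dA\Big|=\Big|\int N^i(s)\,\mathrm ds\Big|\le\frac{\sqrt A}2\int|\nabla h^i|\,\mathrm dA.$$

Now sum over $i$ and use $\partial_tV=\int\langle h,n\rangle\,\mathrm dA$. ∎

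## 3. Short deformations

### 3.1. Basic estimates

Adding to the velocity a field tangent to the surface and to its boundary only changes the parametrisation. We use this freedom throughout, together with four estimates.

**(S1)** A $C^1$-small perturbation is reached by a short straight path. In particular, at arbitrarily small cost, a surface can be made planar near finitely many points, with straight boundary there. It can also be made planar on finitely many patches that cover all but a prescribed area.

**(S2)** Take a fixed compactly supported regular homotopy of a surface in $\mathbb R^3$, scale it by $w$, and map it by a fixed immersion of a ball. The velocity has bounded gradient and is supported on area $O(w^2)$. So the length is $O(w)$.

**(S3)** Suppose that, in fixed coordinates near a compact curve, the cross-sections of a surface are fixed plane curves, called *profiles*, scaled by $w$. A fixed compactly supported regular homotopy of the profiles has length $O(\sqrt w)$. Decreasing $w$ has speed $O(w^{-1/2})$, because the velocity can be chosen with gradient $O(1/w)$ on a set of area $O(w)$ and with bounded gradient elsewhere. Such surfaces therefore converge in $X$ as $w\to0$.

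**(S4)** For $2\rho\le r\le1$, let $\psi$ be a smooth logarithmic cut-off. It equals $1$ on $B_\rho$, vanishes outside $B_r$, and satisfies $|\nabla\psi(x)|\le2/(|x|\log(r/\rho))$. Suppose that a surface has area at most $Cs^2$ in $B_s$ for $\rho\le s\le r$. Then for every field $Y$ bounded in $C^1$, integration over dyadic annuli gives

$$\|\psi Y\|^2\le C'/\log(r/\rho).$$

### 3.2. Thin connections

A *bubble* is an immersed sphere $T$ together with a sign. Let $S$ be a closed surface. A *connector* is an immersion $\Psi$ into $\mathbb R^3$ of a neighbourhood of $\{0\}\times[0,1]\subset\mathbb R^2\times\mathbb R$. Its restrictions to the planes $z=0$ and $z=1$ must parametrise small discs in $S$ and $T$, the *feet*. Both normals must point into the slab $0<z<1$ if the sign is $+$, and out of it if the sign is $-$.

Remove a disc of radius $2\rho$ from each foot, and insert the image of a standard rotationally symmetric tube of radius $\rho$. We call the result $S\#_\rho T$.

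**Lemma 3.1.**

1. *As $\rho\to0$, $S\#_\rho T$ converges to a point $S\vee T\in X$. This point depends neither on the connector nor on the position of $T$. Bubbles can be attached in any order, and $(S\vee T)\vee T'=S\vee(T\vee T')$, where $T\vee T'$ has the sign of $T$.*
2. *$\operatorname{dist}(S\vee T,S'\vee T')\le\operatorname{dist}(S,S')+\operatorname{dist}(T,T')$ for bubbles of the same sign. Hence $\vee$ extends to limits in $X$.*
3. *$\operatorname{dist}(S\vee T_1\vee\dots\vee T_k,S)\le\big(2\sum_i\operatorname{area}T_i\big)^{1/2}$.*
4. *Let $S$ and $T$ be joined by a $1$-handle on the sides prescribed by the sign. Suppose that near the handle the configuration is a fixed model, scaled by $w$ and mapped by a fixed immersion. Then the result is within $O(w)$ of $S\vee T$.*

*Proof.* The limit exists by (S3).

Let $S$ and bubbles $T_i$ move with velocities $h$ and $h_i$, and let the connectors $\Psi_t$ vary smoothly with them. On a tube we use the velocity $\partial_t\Psi_t\circ\Psi_t^{-1}$. Its gradient is bounded independently of $\rho$, and the tube has area $O(\rho)$. On a foot in $S$ this field differs from $h$ by a smooth tangential field $Y$. We pass from one to the other using $h+\psi Y$, with $\psi$ as in (S4), inner radius $3\rho$ and fixed outer radius. We do the same on each $T_i$. As $\rho\to0$, the speed is therefore at most

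$$\Big(\|h\|^2+\sum_i\|h_i\|^2\Big)^{1/2}+o(1),\tag{3.1}$$

uniformly in $t$.

Translations have norm zero. Any two connectors are joined by a smooth family: move the feet, use that immersed arcs in $\mathbb R^3$ with given ends are regularly homotopic, and apply uniqueness of tubular neighbourhoods. The last step leaves an ambiguity by orthogonal maps of the planes $z=\text{const}$, and these preserve the tube. So (3.1) shows that $S\vee T$ is well defined. The other claims in (1) follow by choosing the feet suitably, since the tubes can be shrunk independently. Connectors can be carried along any path, so (3.1) also gives (2).

For (3), make $S$ planar near the feet. Scale each bubble, together with its connector, about its foot in $S$, by a factor decreasing from $1$ to $\lambda$. By (3.1) this costs at most $(2\sum\operatorname{area}T_i)^{1/2}$. Returning to a fixed tube radius in the scaled connector costs $O(\lambda)$. Each bubble is then a fixed immersed disc inserted in a plane and scaled by $\lambda$. By the Smale–Hirsch theorem and (S2), it can be flattened at cost $O(\lambda)$. Let $\lambda\to0$.

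For (4), isotope the handle in the model to a tube around its core, and shrink that tube. After scaling, both steps cost $O(w)$. ∎

The same construction applies to a disc $E$ attached to the boundary of a surface $S$ by a thin band. The proofs of convergence, of (3) and of (4) are unchanged, except that the scaled disc is now simply retracted into $S$. Thus, if the band is a fixed model scaled by $w$, the joined surface is within

$$(2\operatorname{area}E)^{1/2}+O(w)\tag{3.2}$$

of $S$.

### 3.3. Lipschitz graphs

Let $M$ be closed, let $J$ be an open interval, and let $E:M\times J\to\mathbb R^3$ be an immersion. The *graph* of $u:M\to J$ is the surface $x\mapsto E(x,u(x))$.

**Lemma 3.2.** *On smooth functions with values in a compact subinterval and with bounded Lipschitz constant, the map from $u$ to its graph is Lipschitz from $W^{1,2}$ to $X$. Hence every Lipschitz graph defines a point of $X$. For a polyhedral surface this point does not depend on $E$.*

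*Proof.* The straight path from $u$ to $v$ has velocity $(v-u)\,\partial_sE$, and the induced metrics along it are uniformly equivalent. This gives the estimate.

A polyhedral graph locally bounds a region. Convolve the indicator of this region with a radial kernel of radius $\eta$, and take the level set $\frac12$. This smoothing does not involve $E$. It agrees with the surface away from the edges, and its normals are positive combinations of nearby normals of the surface. So for every $E$ in which the surface is a Lipschitz graph, the smoothings are uniformly Lipschitz graphs converging in $W^{1,2}$. ∎

## 4. Surfaces with boundary

We first show that a disc can be cut off at a cost that depends only on its area. The length of the cut does not enter.

**Lemma 4.1.** *Let $\alpha\subset M$ be an embedded arc that meets $\partial M$ transversally at its two ends and cuts off a disc $E$. Let $M'_w$ be the remainder, with a strip of width $w$ along $\alpha$ removed and the corners rounded at scale $w$. Then*

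$$\limsup_{w\to0}\ \operatorname{dist}(f,f|_{M'_w})\le(2\operatorname{area}f|_E)^{1/2}.$$

*Proof.* Choose coordinates $(s,y)$ near $\alpha$ in which $\alpha=\{y=0,\ 0\le s\le1\}$ and $\partial M=\{s=0\}\cup\{s=1\}$. Remove the slit $\{|y|<w,\ s<\tau\}$, with tip and corners rounded at scale $w$. For $\tau=100w$ this costs $O(w)$ by (S2).

Now increase $\tau$ to $1-100w$. As velocity we take $\psi\,\partial_s$, where $\psi$ is the cut-off (S4) centred at the tip. Its radii are $\rho=10w$ and $r=\frac12\min(\tau,1-\tau,r_0)$, for a fixed small $r_0$. This field translates the tip and is tangent to the sides of the slit, as required. By (S4) the speed is bounded, and it tends to zero with $w$ for each $\tau\in(0,1)$. So the length tends to zero.

The final surface consists of $M'_w$ and a disc contained in $E$, joined by a band that is a fixed model scaled by $w$. Apply (3.2). ∎

**Proposition 4.2.** *Let $\partial M\neq\emptyset$, and let $f_0,f_1$ be regularly homotopic. Then $\operatorname{dist}(f_0,f_1)=W(\mu_{f_0},\mu_{f_1})$ for every elastic metric.*

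*Proof.* By Lem. 2.1 only the upper bound remains. Fix $\varepsilon>0$, and write $o(1)$ for errors that vanish with $\varepsilon$.

**Step 1:** matching small squares.

By (S1) we may assume that each $f_i$ is planar on finitely many disjoint patches, which cover all but area $\varepsilon$. The area measures of these patches are finitely supported and within $o(1)$ of $\mu_{f_i}$. For them, $\gamma_0$ and $\gamma_1$ in (2.1) can be taken to be finite matrices. A pair of entries with $\kappa\theta>\pi/2$ can be replaced by two pairs, in each of which one mass vanishes.

After perturbing the masses we obtain finitely many pairs $(m_0^k,n_0^k)$, $(m_1^k,n_1^k)$ with the following properties. All masses are positive. They fit strictly into the patches with the corresponding normals, and they leave area at most $2\varepsilon$ uncovered. Finally, the cone distances $D_k$, taken with $r_i=\sqrt{m_i^k}$, satisfy $\sum D_k^2\le W^2+o(1)$.

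Join each pair by a smooth path $(m^k(t),n^k(t))$, with $m^k>0$ and $n^k$ on a great circle, such that

$$\sum_k\int_0^1b\,\frac{(\dot m^k)^2}{m^k}+c\,m^k|\dot n^k|^2\,\mathrm dt\le W^2+o(1).\tag{4.1}$$

Let $R^k(t)$ be the rotation about the axis of that great circle which takes $n_0^k$ to $n^k(t)$.

For large $N$ we can place in the patches of $f_0$, for each $k$, $N$ parallel squares with normal $n_0^k$ and area $m_0^k/N$, all disjoint. In the patches of $f_1$ we can likewise place $N$ squares of area $m_1^k/N$, parallel to their images under $R^k(1)$. Let $K\subset M$ be the union of the squares of $f_0$. Orientation preserving embeddings of finitely many discs into the interior of $M$ are ambiently isotopic. So after reparametrising $f_1$, the path

$$g_t=\sqrt{m^k(t)/m^k_0}\;R^k(t)f_0+\text{translation}$$

joins $f_0$ to $f_1$ near each square. Its velocity has $h_{\rm sh}=h_{\rm rot}=0$, and its energy on $K$ is the left-hand side of (4.1).

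**Step 2:** extension to $M$.

Take any regular homotopy from $f_0$ to $f_1$. On each square, its differential and that of $g_t$ together define an element of $\pi_1(SO(3))=\mathbb Z/2$. Composing $f_1$ with a Dehn twist in a thin annulus around one square changes this element and no other. Indeed, the twist is joined to the identity by an isotopy that turns this square once.

We can thus make all these elements trivial. By the Smale–Hirsch theorem, $g_t$ then extends to a regular homotopy on $M$ from $f_0$ to $f_1$.

**Step 3:** discarding the rest.

Choose disjoint arcs with ends on $\partial K$ such that $M$ deformation retracts onto the union of $K$ and these arcs. Add one arc from $\partial K$ to each component of $\partial M$. Let $M'$ be a thin regular neighbourhood of this union.

The path $g_t$ is fixed and smooth. Hence its length on $M'$ is at most $W+o(1)$ once $M'$ is thin enough. The complement of $M'$ consists of one disc for each boundary component, each cut off by a single arc. These discs have total area at most $2\varepsilon$, for both $f_0$ and $f_1$. Applying Lem. 4.1 at both ends gives $\operatorname{dist}(f_0,f_1)\le W+o(1)$. ∎

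Attaching planar discs by thin bands to a very small copy of a surface shows that area measures are dense among all finite measures. This identifies the completion.

**Corollary 4.3.** *If $\partial M\ne\emptyset$, the metric completion of each connected component of shape space is the space of finite measures on $S^2$ with the distance $W$. In particular, any two points of this completion are joined by a minimising geodesic.*

## 5. Cutting closed surfaces

### 5.1. Double layers

Let $\Delta$ be an immersed disc, and extend it to an immersion $\Psi$ of a neighbourhood of $\Delta\times\{0\}$ in $\mathbb R^2\times\mathbb R$. Let $L_w(\Delta)$ be the image of $\partial(\Delta\times[-w,w])$, with the rim rounded by a fixed profile scaled by $w$. We regard it as a cavity: its normal points inwards and its sign is $-$. By (S3) it converges, as $w\to0$, to a point $\Delta^\flat\in X$, which we call the *double layer* over $\Delta$. This limit does not depend on the profile.

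If $\Psi$ varies smoothly, the velocity on the two faces converges in $C^1$ to that of $\Delta$. On the rim the velocity has bounded gradient and the area is $O(w)$. So the length of the path $L_w(\Delta_t)$ tends to $\sqrt2$ times the length of $\Delta_t$. It follows that $\Delta^\flat$ depends neither on $\Psi$ nor on the orientation of $\Delta$, and that $\Delta\mapsto\Delta^\flat$ is Lipschitz.

All immersed discs are regularly homotopic. By Cor. 4.3, $\Delta^\flat$ therefore depends only on $\mu_\Delta$, and we obtain a weakly continuous map $\nu\mapsto\nu^\flat$ on finite measures. For a planar polygon $F$ we write $F^\flat=\mu_F^\flat$.

**Lemma 5.1.** $(\nu_1+\nu_2)^\flat=\nu_1^\flat\vee\nu_2^\flat$.

*Proof.* By continuity we may assume that $\nu_i=\mu_{\Delta_i}$ and that each disc has a small horizontal tab with a straight edge. We may also assume that these edges face each other. Place them at distance $10w$ and join them by a planar band of width $10w$. This gives a disc $\Delta(w)$ whose area measure tends to $\nu_1+\nu_2$.

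The estimate (S3) is uniform in this family, so $L_w(\Delta(w))$ is within $O(\sqrt w)$ of $\Delta(w)^\flat$. On the other hand, $L_w(\Delta(w))$ consists of $L_w(\Delta_1)$ and $L_w(\Delta_2)$ joined by a $1$-handle as in Lem. 3.1(4). Let $w\to0$. ∎

### 5.2. Cutting along a disc

Let $Z$ be a closed surface, and let $\Psi$ be an immersion of a neighbourhood of $\Delta\times[-1,1]$ into $\mathbb R^3$. We assume that $\Psi$ parametrises an annulus of $Z$ on $\partial\Delta\times[-1,1]$, and that the normal of $Z$ points out of the cylinder. We also assume that the part of $Z$ beyond the upper end of the annulus is a disc.

Remove the strip $|z|<w$, cap with $\Delta\times\{\pm w\}$, and round the corners convexly at scale $w$. We obtain a lower surface $Z_w^-$ and an upper sphere $Z^+_w$, to which we give the sign $+$. By (S3) they converge to points $Z^\pm\in X$.

The next lemma says that a double layer pays exactly for this cut.

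**Lemma 5.2.** $Z\vee\Delta^\flat=Z^-\vee Z^+$.

*Proof.* Near $\partial\Delta\times\{0\}$ use coordinates $(s,y,z)$, with $s\in\mathbb R/\mathbb Z$ and $\Delta=\{y\ge0\}$. Consider the plane regions

$$\Omega_{-1}=\{y\ge0\}\setminus\{y>2,\ |z|<1\},\qquad\Omega_1=\{y\ge0,\ |z|\ge1\},$$

with corners rounded. Join them by a smooth family $\Omega_\lambda$, constant outside the square $|y|,|z|\le3$. In this family the wall $0\le y\le2$ becomes thinner and breaks at $\lambda=0$, through one nondegenerate saddle.

Let $\lambda:\mathbb R/\mathbb Z\to[-1,1]$ be a smooth function with $0$ as a regular value. It determines a smooth surface, whose cross-section at $s$ is $w\,\partial\Omega_{\lambda(s)}$ and which continues as $Z$ and as $\Delta\times\{\pm w\}$. The function $\lambda\equiv-1$ gives the two surfaces $Z$ and $L_w(\Delta)$. The function $\lambda\equiv1$ gives $Z_w^-$ and $Z_w^+$.

Fix a smooth nondecreasing $\chi$ with $\chi(s)=\operatorname{sign}s$ for $|s|\ge1$, $\chi(0)=0$ and $\chi'(0)>0$. For $100w\le\tau\le1-100w$, let $\lambda_\tau$ equal $\chi(s/w)$ near $s=0$ and $\chi((\tau-s)/w)$ near $s=\tau$. Let it equal $1$ between these points and $-1$ elsewhere. The corresponding surface has a slit of length $\tau$ in the wall.

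Away from the two ends of the slit, the surface is invariant under translation in $s$. Hence $\psi\,\partial_s$ is a velocity for increasing $\tau$, where $\psi$ is centred at $(\tau,0,0)$ and has the same radii as in Lem. 4.1. The surface has a bounded number of sheets, so (S4) applies. Again the speed is bounded and tends to zero for each $\tau$. So the length of this path tends to zero with $w$.

At $\tau=100w$ the surface consists of $Z$ and $L_w(\Delta)$, joined by a channel through the wall. At $\tau=1-100w$ it consists of $Z_w^-$ and $Z_w^+$, joined by the remaining piece of the wall. Both connections are $1$-handles as in Lem. 3.1(4), with signs $-$ and $+$ respectively. Let $w\to0$. ∎

### 5.3. Attaching a cell

Let $P,P'$ be closed polyhedral surfaces that are graphs of Lipschitz functions $p\le p'$ with respect to the same $E$, with normals pointing upwards. Suppose that $p=p'$ outside a convex polygon $\Pi$. Suppose also that $E(x,z)=x+ze$ is Cartesian over a neighbourhood of $\Pi\subset e^\perp$, and that

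$$Q=\{x\in\Pi,\ p(x)\le z\le p'(x)\}$$

is a convex polytope with $p<p'$ in the interior of $\Pi$. We then say that $P'$ arises from $P$ by *attaching the cell* $Q$. We regard $\partial Q$, with its outer normal, as a bubble of sign $+$.

**Lemma 5.3.** *If $F_1,\dots,F_k$ are the lower faces of $Q$, then*

$$P\vee\partial Q=P'\vee F_1^\flat\vee\dots\vee F_k^\flat.$$

*Proof.* Let $\tau>0$ be small. Let $\tilde p,\tilde p'$ be smoothings that, near $\Pi$, are mollifications at a scale much smaller than $\tau$. On $\Pi$ the function $p$ is convex and $p'$ is concave. Hence $\Pi_\tau=\{\tilde p'-\tilde p\ge\tau\}\subset\Pi$ is a smooth convex disc. The graph $\Delta$ of $\tilde p+\tau$ over $\Pi_\tau$ meets the graph $Z$ of $\tilde p'$ transversally. So Lem. 5.2 applies.

The normals on the rounded corners are, up to $O(w)$, positive combinations of the two adjacent normals. Thus $Z_w^-$ and $Z_w^+$ are uniformly Lipschitz graphs, the latter in polar coordinates about an interior point of $Q$. By Lem. 3.2, $Z^-$ is the graph that equals $\tilde p+\tau$ on $\Pi_\tau$ and $\tilde p'$ elsewhere. Likewise, $Z^+$ is the boundary of the convex body between $\tilde p+\tau$ and $\tilde p'$.

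Now let $\tau\to0$. By Lem. 3.2, $Z\to P'$, $Z^-\to P$ and $Z^+\to\partial Q$. Moreover $\mu_\Delta\to\sum\mu_{F_i}$, with the faces oriented upwards. The claim follows from Lems. 3.1(2) and 5.1. ∎

## 6. Closed surfaces at distance zero

We can now prove the main estimate. It does not depend on the genus.

**Proposition 6.1.** *For all $A,\varepsilon>0$ there is $\delta>0$ with the following property. Let $f_t$ be a smooth path of closed surfaces with $\operatorname{area}f_0\le A$ and*

$$\|\mu_{f_t}-\mu_{f_0}\|_*+|V(f_t)-V(f_0)|\le\delta\quad\text{for all }t.$$

*Then $\operatorname{dist}(f_0,f_1)\le\varepsilon$.*

*Proof.* We use a large integer $R$, a number $\delta\le1$ and a mesh size $\ell$, chosen in this order. Only $\ell$ will depend on the path. Constants $C$ are absolute, and constants $C_R$ depend only on $R$.

**Step 1:** a periodic decomposition of space.

Divide each unit cube into the six tetrahedra with vertices $z$, $z+e_i$, $z+e_i+e_j$, $z+e_1+e_2+e_3$, where $i\ne j$. A *pattern* is one of these six tetrahedra with a label in $\mathbb Z+\frac12$ at each vertex. The labels have modulus at most $3R$ and are not all of the same sign. The *tile* of a pattern is the zero set of the affine interpolant of its labels.

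Take the planes of all tiles and of all faces of the tetrahedra, together with their $\mathbb Z^3$-translates. These planes are rational, so they form a locally finite periodic arrangement. It divides $\mathbb R^3$ into convex polytopes, the *cells*, and every tile is a union of faces of cells. Up to $\mathbb Z^3$ there are finitely many *types* of cells and of unoriented faces. We scale the whole arrangement by $\ell$.

**Step 2:** polyhedral approximation of the path.

The maps $E_t(x,s)=f_t(x)+s\,n_t(x)$ are immersions for small $|s|$, uniformly in $t$. Pull back the tetrahedra by $E_t$ and call their vertices *sites*. A labelling $u$ of the sites with $|s|\le10\ell$ is *admissible at time $t$* if, at each site $(x,s)$,

$$u=\lfloor Rs/\ell+\xi\rfloor+\tfrac12\quad\text{for some }|\xi|\le\sqrt\ell.$$

Let $P(u)$ be the zero set of the piecewise affine interpolant $\hat u$. For small $\ell$, the gradient of $\ell\hat u/R$ differs from that of $s$ by at most $C/R$. So $P(u)$ is a union of tiles, and it is a normal graph over $f_t$ of height $O(\ell)$ and slope at most $C/R$. The straight path between the two surfaces gives

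$$\operatorname{dist}(f_t,P(u))\le C\sqrt{A+1}/R,\qquad V(P(u))=V(f_t)+O(\ell).\tag{6.1}$$

Choose times with spacing at most $\ell^2$, and at each of them take the labelling with $\xi=0$. Between consecutive times, $Rs/\ell$ changes by $O(\ell)$ at each site. We can therefore pass from one labelling to the next by changing one label at a time, through admissible labellings.

Lowering one label enlarges the region $\{\hat u<0\}$ by a union of cells in the star of that site. Choose a direction $e$ very close to the normal and parallel to no plane of the arrangement. Both surfaces are graphs in the direction $e$ near the site. They are also global graphs for an $E$ that is Cartesian there: take the normal exponential map after making $f_t$ planar and orthogonal to $e$ near the site.

Among the finitely many planes meeting the star, count those that lie below a given cell. Add the cells in increasing order of this count. The cell directly beneath a lower face has a smaller count, so it either belongs to the old region or has already been added. Thus each step attaches a cell in the sense of Sect. 5.3. Raising a label is the reverse process.

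We obtain a sequence $P_0,\dots,P_N$ in which each step attaches or removes one cell. The surfaces $P_0$ and $P_N$ satisfy (6.1) at times $0$ and $1$. Every $P_k$ differs from some admissible $P(u)$ by at most $C_R$ cells.

**Step 3:** the number of faces is almost constant.

Rotate the path so that Lem. 6.2 below applies. Consider a pattern with vertices $v_0=0,v_1,v_2,v_3$ and labels $k_i+\frac12$. Suppose that its first vertex is the site $(x,s)$, and put $\sigma=s/\ell$ and $n=n_t(x)$. Up to errors that vanish with $\ell$, the pattern occurs there precisely when

$$k_i\le R(\sigma+\langle n,v_i\rangle)<k_i+1,\qquad i=0,\dots,3.$$

For given $n$ these conditions define an interval in $\sigma$. Its length $\phi(n)$ is a Lipschitz function depending only on the pattern and on $R$. Approximate the indicator of this set from above and below by continuous functions. Then Lem. 6.2 shows that the pattern occurs

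$$\ell^{-2}\Big(\int\phi\,\mathrm d\mu_{f_t}+o(1)\Big)$$

times, uniformly in $t$ and in the admissible labelling.

The number of faces of a given type and orientation is a fixed linear combination of these counts. For small $\ell$ it therefore varies along $P_0,\dots,P_N$ by at most $C_R\,\delta\,\ell^{-2}$.

**Step 4:** balancing the volume.

Apply Step 2 to the concentric spheres with radii from $\delta^{1/3}$ to $2\delta^{1/3}$. Here the labels only decrease. We obtain polyhedral spheres $B_j$, each arising from the previous one by attaching a cell. They have at most $C_R\delta^{2/3}\ell^{-2}$ faces. Their volumes increase in steps of at most $\ell^3$ and cover the range from $5\delta$ to $33\delta$.

For small $\ell$ we have $|V(P_k)-V(P_0)|\le2\delta$. Start with $P_0$ and a sphere $B_j$ of volume about $18\delta$. After each step of $P$, change $j$ in single steps until $V(P)+V(B)$ is again within $\ell^3$ of its initial value.

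This gives a sequence of pairs $(P,B)$ in which each step attaches or removes one cell. The total volume stays within $2\ell^3$ of its initial value. The total number of faces of each type and orientation varies by at most $C_R\delta^{2/3}\ell^{-2}$.

**Step 5:** a small stock is enough.

At any stage, let $x(Q)$ be the net number of cells of type $Q$ attached so far. Let $y(F)$ be the net number of times that $F$ has occurred as a lower face of such a cell. Removals count negatively in both.

Let $Q_-,Q_+$ be the cell types on the two sides of $F$. Let $N_\pm(F)$ be the change in the number of faces of type $F$ whose normal points to the side $\pm$. Then

$$N_+(F)+y(F)=x(Q_-),\qquad N_-(F)+y(F)=x(Q_+).\tag{6.2}$$

To see this, attach a cell lying on the $-$ side of a face of type $F$. If this is an upper face, $N_+$ increases by one. If it is a lower face, $y$ increases by one and $N_-$ decreases by one. Both cases agree with (6.2), and the other side is symmetric.

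By (6.2) and Step 4, the values of $x$ on adjacent types differ by at most $C_R\delta^{2/3}\ell^{-2}$. Any two types are linked by a chain of adjacent ones. Also $\sum_Qx(Q)\operatorname{vol}Q$ is the change of total volume, while $\sum_Q\operatorname{vol}Q=\ell^3$. So a weighted average of $x$ has modulus at most $2$. For small $\ell$ it follows that, at every stage,

$$|x(Q)|,\ |y(F)|\le m\qquad\text{for an integer }m\le C_R\,\delta^{2/3}\ell^{-2}.$$

Define the *stock* $\Sigma$ at a given stage to consist of $m-x(Q)$ copies of each bubble $\partial Q$ and $m+y(F)$ copies of each double layer $F^\flat$. These numbers are never negative. By Lems. 5.3 and 3.1(1), the point

$$P\vee B\vee\Sigma\in X$$

is the same at every stage.

The sphere $B$ and the stock are limits of smooth bubbles of total area at most $C_R\delta^{2/3}$. Applying Lem. 3.1(3) at the first and last stage gives $\operatorname{dist}(P_0,P_N)\le C_R\delta^{1/3}$. Together with (6.1),

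$$\operatorname{dist}(f_0,f_1)\le C\sqrt{A+1}/R+C_R\,\delta^{1/3}.$$

Choose first $R$ and then $\delta$. ∎

It remains to prove the equidistribution used in Step 3.

**Lemma 6.2.** *Let $f_t$, $t\in[0,1]$, be a smooth path of closed surfaces. After almost every rotation of the path, we have for all $g\in C_c(S^2\times\mathbb R)$*

$$\ell^2\sum_{\text{sites }(x,s)}g\big(n_t(x),s/\ell\big)\longrightarrow\int_{S^2}\int_{\mathbb R}g(n,\sigma)\,\mathrm d\sigma\,\mathrm d\mu_{f_t}(n)$$

*as $\ell\to0$, uniformly in $t$.*

*Proof.* Suppose that $v$ is an atom of some $\mu_{f_t}$. Then $dn_t$ vanishes at the density points of $\{n_t=v\}$, so $v$ is a critical value of $n:[0,1]\times M\to S^2$. By Sard's theorem these directions form a null set. After almost every rotation, none of them is parallel to a nonzero $k\in\mathbb Z^3$.

Fix such a $k$. The set where the differential of $\langle k,f_t\rangle$ has norm at most $\eta$ then has area tending to zero with $\eta$. By compactness this is uniform in $t$. Integrating by parts on the rest shows that

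$$\int\phi(n_t)\,e^{2\pi i\langle k,f_t\rangle/\ell}\,\mathrm dA\to0$$

uniformly in $t$, for every smooth $\phi$. By the Stone–Weierstrass theorem,

$$\int_MH(n_t,f_t/\ell)\,\mathrm dA\longrightarrow\int_{S^2}\int_{\mathbb R^3/\mathbb Z^3}H(n,y)\,\mathrm dy\,\mathrm d\mu_{f_t}(n)\tag{6.3}$$

uniformly in $t$, for every continuous $H$ that is periodic in $y$.

Choose $\beta\in C_c(\mathbb R)$ with $\int_{\mathbb R^2}\beta(|\zeta|)\,\mathrm d\zeta=1$, and set

$$H(n,y)=\sum_{z\in\mathbb Z^3}g\big(n,\langle n,z-y\rangle\big)\,\beta\big(|n\times(z-y)|\big).$$

The mean of $H(n,\cdot)$ is $\int g(n,\sigma)\,\mathrm d\sigma$. On the left of (6.3), the term $z$ contributes only near those $x$ for which a site $(x,s)$ with $s=O(\ell)$ is mapped to $\ell z$. Rescaled by $1/\ell$, the surface is planar there up to $O(\ell)$. Each such site therefore contributes $\ell^2\big(g(n_t(x),s/\ell)+o(1)\big)$. There are $O(\ell^{-2})$ of them, and the lemma follows. ∎

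## 7. Consequences

Every elastic metric is bounded by a multiple of $\|\cdot\|^2$. So Prop. 6.1 holds for all of them, including those with $a=0$ or $d=0$.

**Corollary 7.1.** *For every elastic metric, the end points of a smooth path of closed surfaces with constant area measure and volume have distance zero. Arbitrarily $C^1$-close to any closed embedded surface there are non-congruent embedded surfaces at distance zero from each other. For $a,d>0$, such a pair has no optimal reparametrisation.*

*Proof.* The first claim follows from Prop. 6.1.

For the second, flatten a small patch, raise two small bumps on it, and slide one of them. Area measure and volume do not change. For a given surface, consider the components of the set where its second fundamental form is nonzero. The distances between their centroids form a countable set, which is invariant under congruence. So all but countably many positions of the bump give a surface that is not congruent to the initial one.

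For the last claim, note that for $a,d>0$ the integrand of (1.1) is a Riemannian metric on the finite-dimensional manifold of injective linear maps $T_xM\to\mathbb R^3$. As in Lem. 2.1, the geodesic distance between $f_0$ and $f_1\circ\varphi$ is therefore positive unless their differentials agree. So no $\varphi$ attains the infimum zero in (1.2). ∎

In particular, the chessboards of [16] are indistinguishable for every elastic metric. Convex surfaces, on the other hand, are separated from all other embedded surfaces.

**Corollary 7.2.** *Let $a,d>0$. Let $f_0$ bound a convex body $K$, with the outer orientation, and let $f_1$ be embedded. If $\operatorname{dist}(f_0,f_1)=0$, then $f_1$ is a translate of $f_0$.*

*Proof.* By Lem. 2.2, $f_1$ bounds a domain $\Omega$ with the same area measure and volume as $K$. If $h_K$ is the support function of $K$, then

$$\int h_K\,\mathrm d\mu_{f_1}=3|K|=3|K|^{1/3}|\Omega|^{2/3}.$$

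This is the equality case of the Wulff inequality, which forces $\Omega$ to be homothetic to $K$ [9]. The volumes agree, so $\Omega$ is a translate of $K$. ∎

For immersions of volume zero, the condition on the oscillation becomes explicit.

**Corollary 7.3.** *Two regularly homotopic closed surfaces of volume zero have distance zero if and only if their area measures agree.*

*Proof.* Necessity is Lem. 2.1. Conversely, let $\mu$ be the common area measure. It has barycentre zero and is not concentrated on a great circle. By Minkowski's existence theorem and smoothing, there is a smooth convex surface $T$ with $\|\mu_T-\mu\|_*<\delta$.

Attach $N$ copies of $\sqrt{(1-\lambda^2)/N}\;T$ to $\lambda f_0$ by very thin tubes, creating them at a very small scale as in Lem. 3.1(3). Decrease $\lambda$ from almost $1$ to a small $\lambda_0$. Then deform $\lambda_0f_0$ into $\lambda_0f_1$, and reverse the process. For large $N$ and small $\lambda_0$, the area measure stays within $2\delta$ of $\mu$ and the volume within $\delta$ of zero. So $\operatorname{osc}(f_0,f_1)=0$, and Prop. 6.1 applies. ∎

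This argument fails for nonzero volume, because many small bubbles enclose almost nothing. What remains is a question about connectedness that no longer involves the elastic metric.

**Open Question.** Do two regularly homotopic closed surfaces with the same area measure and the same volume always have oscillation zero?

Our short paths carry small bubbles over long distances a great many times. A term $\int|h|^2\,\mathrm dA$ in the metric penalises this, and with it the distance separates shapes [3].

**Open Question.** For the elastic metric with this term added, do optimal reparametrisations exist between closed surfaces that are close in the $C^\infty$-topology?
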